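# Detour bounds for travelling salesman tours through discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the shortest tour through the centres of $n$ discs of radius $R$ with the shortest tour that merely meets the discs. The difference is trivially at most $2Rn$. Häme, Hyytiä and Hakula asked whether this is tight for small $R$, and conjectured that the correct bound is $\sqrt3\,Rn$. We show that the trivial bound is not tight: for $n\ge3$ the difference never exceeds $1.999\,Rn$, for any radius and in any dimension. We also disprove the conjecture for every $n\geq 11$, using tours through circle packings. For large $n$ these tours give the constant $\sqrt{1+\sqrt5}=1.7989\ldots$

## 1 Introduction

We are concerned with the length saved when a travelling salesman only has to come within distance $R$ of each city. For $p=(p_1,\dots,p_n)\in(\mathbb R^d)^n$, let $T(p)$ be the length of a shortest closed tour through the points $p_i$. The shortest closed curve meeting all the balls of radius $R$ about them has length
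$$T_R(p)=\min\{\,T(q)\;:\;|q_i-p_i|\le R\text{ for all } i\,\}.$$
Computing $T_R$ is a basic case of the *travelling salesman problem with neighbourhoods* of Arkin and Hassin [2]. The difference $T-T_R$ is called the *detour*. An excursion to each centre and back gives the bound
$$T(p)-T_R(p)\le 2Rn,\tag{1.1}$$
used by Dumitrescu and Mitchell [5].

For $n=2$ this bound is attained. Häme, Hyytiä and Hakula [7] asked in 2011 whether it remains tight for larger $n$ when $R$ is small. They conjectured that in the plane the factor $2$ can then be replaced by $\sqrt3$, and gave arbitrarily large examples approaching that value. Numerical experiments of Müller [10], as reported in [4], suggested that the conjecture might fail beyond five discs.

The closest earlier theorems are due to Bercea [4]. She proved the conjecture for $n=3$. For $n\ge4$ disjoint discs she showed that at least one of the following holds:

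- the optimal tour of the discs lies on a line;
- $T\le T_R+1.999\,Rn$;
- $T\le 2T_R$.

The last alternative is automatic for small $R$, so her theorem leaves both the question and the conjecture open.

For small $R$, a large detour means that an optimal tour turns sharply at most of its vertices. The difficulty is that the edges of a tour may have very different lengths. Exchanging two consecutive vertices does not shorten a sharp zigzag whose edges shrink quickly enough. Such a zigzag must be compared with a part of the tour that is close in space but may be far away along the tour. We locate that part by merging the edges in order of length.

### 1.1 Motivation and applications

**Approximation algorithms.** A simple way to visit disjoint discs is to visit their centres. The analyses of this method in [5] and [4] rest on a bound for the detour. Our results limit how far that step can be improved, and show that Bercea's improvement of it needs no case distinction.

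**Stability of the optimal length.** The best constant in (1.1) is also the Lipschitz constant of $T$ when every point may move by the same amount (Proposition 2.2). It thus measures the worst effect of rounding or measurement errors on the optimal length.

**Angles of optimal tours.** An optimal tour of the straight zigzag of equilateral triangles suggests $60^\circ$ as the smallest possible typical angle. We find optimal tours in which all but at most five angles are about $51.83^\circ$. On the other hand, the angles of an optimal tour cannot almost all be close to zero.

### 1.2 Main results

Throughout, $n\ge3$ and $d\ge 2$. Define the *detour constant*
$$\Delta_n^{(d)}=\sup_{p\in(\mathbb R^d)^n,\;R>0}\frac{T(p)-T_R(p)}{R},\qquad \Delta_n=\Delta_n^{(2)}.$$
We will see that the supremum is approached with arbitrarily small, pairwise disjoint balls. The conjecture is therefore the statement $\Delta_n\le\sqrt3\,n$.

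The first half of the paper treats arbitrary optimal tours and answers the question of tightness.

**Theorem 1.1.** *For all $n\ge3$ and $d\geq2$ we have $\Delta^{(d)}_n\le1.999\,n$. That is,*
$$T(p)\le T_R(p)+1.999\,Rn$$
*for any $n$ balls of radius $R$ in $\mathbb R^d$, disjoint or not.*

In particular, the second of Bercea's alternatives always holds. The second half of the paper treats explicit tours and disproves the conjecture.

**Theorem 1.2.** *In the plane:*

*a) $\Delta_n>\sqrt3\,n$ for every $n\ge11$;*

*b) $\Delta_n\ge\sqrt{1+\sqrt5}\,(n-5)$ for every $n\geq 3$.*

**Corollary 1.3.** *Every limit point of the sequence $\Delta_n/n$ lies in $[\sqrt{1+\sqrt5},\,1.999]$, and so lies strictly between $\sqrt3$ and $2$.*

We do not determine the exact asymptotic constant, and we expect the upper bound to be far from it. Nor do we decide the conjectured inequality for $4\le n\le10$.

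## 2 Geometry of optimal tours

### 2.1 Angles and the detour constant

Let $\tau$ be a tour through $n$ distinct points. At a vertex $v$, let $\alpha(v)\in[0,\pi]$ be the angle between the two edges leaving $v$, and put
$$s(v)=\sin\frac{\alpha(v)}2 .$$
Thus $s(v)$ is small at a sharp turn.

**Definition 2.1.** The *sharpness* of $\tau$ is
$$W(\tau)=\sum_v2\cos\frac{\alpha(v)}2=\sum_v 2\sqrt{1-s(v)^2}.$$

This sum is the first-order term of the detour as $R\to0$, which is the regime of [7]. It in fact controls all radii.

**Proposition 2.2.** *The constant $\Delta_n^{(d)}$ is the supremum of $W(\tau)$ over all optimal tours $\tau$ through $n$ distinct points of $\mathbb R^d$. It is also the Lipschitz constant of $T$ for the norm $\max_i|p_i|$. If $\tau$ is an optimal tour through distinct points $p$, then*
$$T(p)-T_R(p)\ge W(\tau)R-O(R^2)\qquad(R\to0).\tag{2.1}$$

*Proof.* Let $L_\tau(p)$ be the length of the tour that visits the points in the order of $\tau$. Near a configuration of distinct points, $L_\tau$ is smooth. Its gradient in the variable $p_i$ is minus the sum of the unit vectors from $p_i$ to its two neighbours, and so has norm $2\cos(\alpha(p_i)/2)$. Move each point with nonzero gradient a distance $R$ against that gradient. This gives (2.1).

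Let $\Lambda$ be the supremum of $W$ over optimal tours. The function $T=\min_\tau L_\tau$ is Lipschitz. At almost every $p$, therefore, the points are distinct and $T$ is differentiable. If $\tau$ is optimal at such a $p$, then $L_\tau-T$ has a minimum there, so $T$ and $L_\tau$ have the same gradient. Hence $|dT_p(\xi)|\le\Lambda\max_i|\xi_i|$ almost everywhere, and $T$ is $\Lambda$-Lipschitz.

It follows that $\Delta_n^{(d)}\le\operatorname{Lip}(T)\le\Lambda$. Finally, (2.1) gives $\Lambda\le\Delta_n^{(d)}$. ∎

**Remark.** Two different tours have equal length only on a null set of configurations, and we may discard this set in the proof. So the supremum is unchanged if we require the optimal tour to be unique. The failure of the conjecture is thus not caused by ties.

### 2.2 Relocating a vertex

For the upper bound, we use only that an optimal tour cannot be shortened by moving one vertex to another place in the order.

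Suppose that the edges at $v$ have lengths $a\ge b$. The points at distance $b$ from $v$ on these edges are $2b\,s(v)$ apart. So the two neighbours of $v$ are at distance at most
$$a-b+2b\,s(v)=a+b-2b\,(1-s(v)).\tag{2.2}$$

**Lemma 2.3.** *Let $[v,v']$ be an edge of length $b$ in an optimal tour. Let $\mu$ and $\mu'$ be the lengths of the shorter edge at $v$ and of the shorter edge at $v'$. Then*
$$\mu\,(1-s(v))+\mu'\,(1-s(v'))\le b .$$

*Proof.* Let the tour run through $w,v,v',w'$. Exchanging $v$ and $v'$ does not shorten it, so
$$|w-v|+|v'-w'|\le|w-v'|+|v-w'|.$$
By (2.2), the right-hand side is at most
$$|w-v|+|v'-w'|+2b-2\mu(1-s(v))-2\mu'(1-s(v')).\qquad∎$$

**Lemma 2.4.** *Let $[c,v]$ be the shorter edge at a vertex $v$ of an optimal tour, and write $v=c+bu$ with $b>0$ and $|u|=1$. Suppose that an edge not incident to $v$ contains a segment $[z,z+by]$ with $|y|=1$. Then*
$$\tfrac12|u-y|\ \ge\ 1-s(v)-\frac{|z-c|}{b}.$$

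*Proof.* By (2.2), removing $v$ from the tour saves at least $2b(1-s(v))$. By the triangle inequality, inserting $v$ into the given edge costs at most
$$|v-z|+|v-z-by|-b\ \le\ 2|z-c|+b\,|u-y|.$$
Since the tour is optimal, the cost is at least the saving. ∎

## 3 Clusters and runs

In this section we fix an optimal tour $\tau$ through $n$ distinct points of $\mathbb R^d$ and prove Theorem 1.1. We divide the edges into runs, along which lengths grow geometrically. Once a run has outgrown its starting piece, its turns cannot all be very sharp.

### 3.1 The cluster tree

Order the edges by length, breaking ties arbitrarily, and denote this total order by $\prec$. Let $e_{\max}$ be the largest edge. At each vertex, call the smaller edge *inner* and the larger edge *outer*.

**Definition 3.1.** An edge is:

- a *valley* if it is inner at both endpoints;
- a *peak* if it is inner at neither endpoint;
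- a *slope* if it is inner at exactly one endpoint, called its *tip*.

A slope is *regular* if its tip satisfies $s\le\frac18$. All other edges are *irregular*, and $I$ denotes their number.

Every vertex is either an endpoint of exactly one valley or the tip of exactly one slope. Since there are as many edges as vertices, there are as many peaks as valleys.

**Lemma 3.2.** *The sum of $s(v)^2$ over the vertices that are not tips of regular edges is at least $I/64$.*

*Proof.* By Lemma 2.3, the endpoints of a valley satisfy $s(v)+s(v')\ge1$. They contribute at least $\frac12$, which accounts for that valley and one peak. The tip of an irregular slope contributes more than $\frac1{64}$. ∎

**Definition 3.3.** For $e\ne e_{\max}$, the *cluster* $K(e)$ is the maximal subpath of $\tau$ that contains $e$ and has all its edges $\preceq e$. The edges that continue it at its two ends are its *exits*. The smaller exit is the *parent* of $e$. We set $K(e_{\max})=\tau$.

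The two exits coincide only when both are $e_{\max}$. The parent relation makes the edges into a tree rooted at $e_{\max}$, a cyclic version of Vuillemin's Cartesian tree [11].

Deleting $e$ from $K(e)$ leaves the clusters of the children of $e$, and possibly isolated vertices. Writing $|\cdot|$ for length, we obtain
$$|K(e)|=|e|+\sum_{e'\text{ child of }e}|K(e')|.\tag{3.1}$$
A slope has exactly one child.

**Definition 3.4.** The *run* of an irregular edge $e_0$ is the longest sequence $e_1,\dots,e_m$ of regular edges in which each $e_j$ is the parent of $e_{j-1}$. It may be empty.

Every regular edge belongs to exactly one run. Indeed, we can descend from it through unique children until we meet an irregular edge.

### 3.2 Growth along a run

Fix an irregular edge $e_0$ with run $e_1,\dots,e_m$. Put
$$K_j=K(e_j),\qquad b_j=|e_j|,\qquad \lambda=|K_0|,$$
so that $b_0\le b_1\le\dots\le b_m$. For $j\ge1$, write $e_j=[c_j,v_j]$ with tip $v_j$, and put $s_j=s(v_j)\le\frac18$.

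The path $K_j$ is obtained by attaching $e_j$ to one of the two ends of $K_{j-1}$. Accordingly, each index $j\ge 1$ lies on one of two *sides*.

**Lemma 3.5.** *Along a run:*

*i) if $i<j$ are consecutive indices on one side, then $b_i\le\frac87s_jb_j\le\frac17b_j$;*

*ii) $b_{j+2}\ge7b_j$ for $1\le j\le m-2$;*

*iii) the edges of the run that precede $e_j$ on its side have total length at most $\frac43s_jb_j$.*

*Proof.* In (i) we have $e_j=[v_i,v_j]$. Lemma 2.3 gives $b_i(1-s_i)+b_j(1-s_j)\le b_j$, and $1-s_i\ge\frac78$.

Two of any three consecutive indices lie on the same side, which gives (ii).

By (i), the total length in (iii) is at most $\frac87s_jb_j\,(1+\frac17+\frac1{49}+\cdots)=\frac43s_jb_j$. ∎

### 3.3 Angles along a run

For $1\le j\le m$, the exits of $K_{j-1}$ are $e_j$ and a larger edge $f_j$. We use three unit vectors:

- $u_j$ points along $e_j$, away from $K_{j-1}$;
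- $y_j$ points along $f_j$, away from $K_{j-1}$;
- $a_j$ points from $v_j$ along its outer edge.

By the definition of $s_j$,
$$|u_j+a_j|=2s_j.\tag{3.2}$$
The exits of $K_j$ are $f_j$ and the outer edge of $v_j$. If $j<m$, these are the two distinct edges $e_{j+1}$ and $f_{j+1}$, in some order. In that case $f_j$ is not incident to $v_j$, we have $|f_j|\ge b_{j+1}$, and
$$|u_{j+1}-y_{j+1}|=|a_j-y_j|.\tag{3.3}$$

We first show that $f_j$ passes close to $c_j$.

**Lemma 3.6.** *For $2\le j\le m-1$, the edge $f_j$ contains a segment $[z,z+b_jy_j]$ with*
$$|z-c_j|\le\lambda+\tfrac13\left(10s_{j-1}+8s_j+4s_{j+1}\right)b_j .$$

*Proof.* Let $x$ be the end of $K_{j-1}$ at which $f_j$ starts. Since $|f_j|\ge b_j$, the segment $[x,x+b_jy_j]$ lies in $f_j$.

Suppose first that $j-1$ and $j$ lie on the same side. The edges of the run that lie in $K_{j-1}$ on the other side are no longer than $b_{j-1}$. By Lemma 3.5(i), their total length is at most $\frac76b_{j-1}\le\frac43s_jb_j$. Together with Lemma 3.5(iii), this gives
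$$|x-c_j|\le|K_{j-1}|\le\lambda+\tfrac83s_jb_j,$$
and we take $z=x$.

Suppose now that $j-1$ and $j$ lie on different sides. Then $x=v_{j-1}$ and $y_j=a_{j-1}$. Put $w=x+b_{j-1}y_j$. By (3.2), we have $|w-c_{j-1}|=2s_{j-1}b_{j-1}$. Following the tour from $c_{j-1}$ through $K_0$ to $c_j$, and using Lemma 3.5(iii) on both sides, we get
$$|w-c_j|\le\lambda+\tfrac{10}3s_{j-1}b_{j-1}+\tfrac43s_jb_j.\tag{3.4}$$
If $|f_j|\ge b_{j-1}+b_j$, we take $z=w$.

Otherwise $b_{j+1}\le|f_j|<b_{j-1}+b_j\le2b_j$. By Lemma 3.5(i), the index $j+1$ cannot lie on the side of $j$. It therefore follows $j-1$ on the other side, and
$$b_{j-1}\le\tfrac87s_{j+1}b_{j+1}\le\tfrac17b_{j+1}.$$
Combined with $b_{j+1}<b_{j-1}+b_j$, this gives $b_{j+1}<\frac76b_j$. Hence $|x-w|=b_{j-1}\le\frac43s_{j+1}b_j$, and by (3.4) we may take $z=x$. ∎

**Definition 3.7.** An edge $e_j$ of the run is *good* if $2\le j\le m-2$ and $b_j\ge100\lambda$. We denote by $G$ the total number of good edges in all runs.

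If the turns near a good edge were all very sharp, Lemma 2.4 would force $y_j$ to be nearly opposite to both $u_j$ and $a_j$. These two vectors are themselves nearly opposite, so this is impossible. The next statement makes this quantitative.

**Proposition 3.8.** *The sum of $s(v)^2$ over the tips of regular edges is at least $G/1000$.*

*Proof.* Let $e_j$ be good. By (3.3), (3.2) and the parallelogram law,
$$|u_j-y_j|+|u_{j+1}-y_{j+1}|\le|u_j-y_j|+|u_j+y_j|+2s_j\le2\sqrt2+2s_j .$$
On the other hand, for $i=j$ and $i=j+1$, Lemmas 2.4 and 3.6 give
$$\tfrac12|u_i-y_i|\ge1-\tfrac1{100}-\tfrac13\left(10s_{i-1}+11s_i+4s_{i+1}\right).$$
Combining these three inequalities, we find
$$\frac{10s_{j-1}+24s_j+15s_{j+1}+4s_{j+2}}{53}\ \ge\ \frac3{53}\Big(2-\sqrt2-\frac1{50}\Big)>0.032 .$$
The coefficients on the left add up to $1$. By convexity,
$$\frac{10s_{j-1}^2+24s_j^2+15s_{j+1}^2+4s_{j+2}^2}{53}>0.032^2>\frac1{1000}.$$
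Now sum over all good edges. Each tip occurs with total weight at most $1$. ∎

### 3.4 Upper bound on the detour

It remains to count the edges that are not good. A single run may contain many of them if its starting cluster is long, but this cannot happen often.

**Proposition 3.9.** *We have $n\le G+13I$.*

*Proof.* Put $X(e)=|K(e)|/|e|\ge1$. A child is no longer than its parent, so (3.1) gives
$$X(e)\le1+\sum_{e'\text{ child of }e}X(e').\tag{3.5}$$

For an irregular edge $e$, let $m(e)$ be the number of edges in its run. Let $t(e)$ be the last of them, with $t(e)=e$ if the run is empty. By Lemma 3.5(i), the edges on each side of the run have total length at most $\frac76|t(e)|$. If $m(e)\ge3$, then $|t(e)|\ge7|e|$ by Lemma 3.5(ii). Hence
$$X(t(e))\le\begin{cases}X(e)+\frac73&\text{if }m(e)\le2,\\[2pt] \frac17X(e)+\frac73&\text{if }m(e)\ge3.\end{cases}$$

The children of irregular edges are exactly the edges $t(e)$ with $e\neq e_{\max}$ irregular. Summing (3.5) over the irregular edges therefore yields
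$$\sum_eX(e)\le I+\sum_eX(e)+\tfrac73I-\tfrac67\sum_{m(e)\ge3}X(e),$$
where all sums run over irregular edges. Thus
$$\sum_{m(e)\ge3}X(e)\le\tfrac{35}9I<4I.\tag{3.6}$$

Consider the run of an irregular edge $e$ with $m=m(e)\ge3$. Let $k$ be the least integer with $7^k\ge100X(e)$, so that $k\ge3$. For $2k+1\le j\le m-2$, Lemma 3.5(ii) gives
$$b_j\ge7^kb_1\ge100X(e)\,|e|=100\lambda,$$
so $e_j$ is good. At most $2k+2$ edges of the run are therefore not good.

Moreover, $2k+2\le8+X(e)$. This is clear for $k=3$. For $k\ge4$ it follows from $X(e)>7^{k-1}/100\ge2k-6$.

Every other run has at most two edges. Counting the irregular edges as well, and using (3.6), we obtain $n-G\le I+8I+4I$. ∎

*Proof of Theorem 1.1.* By Lemma 3.2 and Propositions 3.8 and 3.9,
$$\sum_vs(v)^2\ \ge\ \frac G{1000}+\frac I{64}\ \ge\ \frac{G+13I}{1000}\ \ge\ \frac n{1000}.$$
Since $2\sqrt{1-s^2}\le2-s^2$, every optimal tour through distinct points satisfies $W(\tau)\le1.999\,n$. Proposition 2.2 completes the proof. ∎

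## 4 Application: tours through circle packings

We now prove Theorem 1.2. By Proposition 2.2, it suffices to find optimal planar tours of large sharpness. The discs in this section are auxiliary and have different radii. They serve to certify optimality, in the manner of the control zones of Jünger and Pulleyblank [8].

### 4.1 General results on packings

The *curvature* of a disc is the reciprocal of its radius.

**Lemma 4.1.** *Consider a cyclic sequence of discs with disjoint interiors, each tangent to the next. The tour through their centres in this order is optimal.*

*Suppose in addition that a disc has centre $v$ and curvature $\kappa$, and that its two neighbours, of curvatures $\kappa'$ and $\kappa''$, are tangent to each other. Then*
$$s(v)^2=\frac{\kappa^2}{(\kappa+\kappa')(\kappa+\kappa'')}.\tag{4.1}$$

*Proof.* The distance between two centres is at least the sum of the two radii. So every tour has length at least twice the sum of all the radii, and the given tour attains this.

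The centres of three mutually tangent discs form a triangle with sides $r+r'$, $r+r''$ and $r'+r''$. The half-angle formula gives $s(v)^2=r'r''/\big((r+r')(r+r'')\big)$, which is (4.1). ∎

### 4.2 Example: Ford circles

Our first packing degenerates to the Ford circles [6] of consecutive Fibonacci ratios. This configuration is also the extremal one in the ring lemma for circle packings [1].

We use Descartes' theorem (see [9]). If three discs of curvatures $\kappa,\kappa',\kappa''$ are mutually externally tangent, then the disc inscribed in the bounded gap between them has curvature
$$\kappa+\kappa'+\kappa''+2\sqrt{\kappa\kappa'+\kappa'\kappa''+\kappa''\kappa}.$$

*Proof of Theorem 1.2(a).* Let $m=n-2\ge9$ and $t>0$. Start with three mutually externally tangent discs $E,D_0,D_1$ of curvatures $t,t,1$. For $k\ge1$, let $D_{k+1}$ be inscribed in the bounded gap between $E$, $D_{k-1}$ and $D_k$. These gaps are nested, so all the discs have disjoint interiors. By Lemma 4.1, the tour $\tau_t$ through the centres of
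$$E,D_0,D_1,\dots,D_m$$
is optimal.

Let $\kappa_k$ be the curvature of $D_k$. As $t\to0$, Descartes' formula becomes $\sqrt{\kappa_{k+1}}=\sqrt{\kappa_k}+\sqrt{\kappa_{k-1}}$. Hence $\kappa_k\to F_k^2$, where $F_0=0$, $F_1=1$, $F_2=1,\dots$ are the Fibonacci numbers. Recall that $\frac85\le F_k/F_{k-1}\le\frac{13}8$ for $k\ge6$. We compute the limiting contribution of each centre to $W(\tau_t)$.

- **The disc $D_0$.** By (4.1), we have $s^2=t/(2t+2)\to0$. It contributes $2$.

- **The disc $E$.** For $0\le k<m$, let $\beta_k$ be the angle at its centre between the centres of $D_k$ and $D_{k+1}$. The half-angle formula gives $\sin^2(\beta_k/2)\le t/(t+\kappa_{k+1})\to0$. The angle of the tour is at most $\sum\beta_k$, so $E$ also contributes $2$.

- **The disc $D_m$.** By (4.1), we have $s^2\to F_m^2/(F_m^2+F_{m-1}^2)$. It contributes at least $2/\sqrt{1+(13/8)^2}>1.048$.

- **The discs $D_k$ with $1\le k\le m-1$.** By (4.1),
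$$s^2\to\frac{F_k^4}{(F_k^2+F_{k-1}^2)(F_k^2+F_{k+1}^2)}.$$
For $k\ge9$ this limit is at most $\big((1+\frac{64}{169})(1+\frac{64}{25})\big)^{-1}<\frac14$, so the contribution exceeds $\sqrt3$. The contributions for $k\le8$ are listed in Table 1. Their sum exceeds $14.005$.

| $k$ | contribution | lower bound |
|---|---|---|
| 1 | $2/\sqrt2$ | $1.4142$ |
| 2 | $6/\sqrt{10}$ | $1.8973$ |
| 3 | $14/\sqrt{65}$ | $1.7364$ |
| 4 | $38/\sqrt{442}$ | $1.8074$ |
| 5 | $98/\sqrt{3026}$ | $1.7815$ |
| 6 | $258/\sqrt{20737}$ | $1.7916$ |
| 7 | $674/\sqrt{142130}$ | $1.7877$ |
| 8 | $1766/\sqrt{974170}$ | $1.7892$ |

*Table 1: Limiting values of $2\cos(\alpha/2)$ at the centres of $D_1,\dots,D_8$.*

There are $n-11$ indices with $9\le k\le m-1$. Altogether,
$$\lim_{t\to0}W(\tau_t)>4+1.048+14.005+\sqrt3\,(n-11)=19.053+\sqrt3\,(n-11).$$
Since $11\sqrt3<19.0526$, we have $W(\tau_t)>\sqrt3\,n$ for small $t$. ∎

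### 4.3 Example: a Doyle spiral

The previous tour zigzags inwards and leaves along a single long edge. We do better by letting it leave along a second zigzag that interlocks with the first. The resulting discs form part of a Doyle spiral [3], although we need nothing from the theory of these packings.

Define $\rho\in(0,1)$ and $c$ by
$$\rho+\rho^{-1}=1+\sqrt5,\qquad c=\frac{1-\rho^2}{1+\rho^2}.$$
In $\mathbb C$, put $z_k=\rho^k$ for even $k\ge0$ and $z_k=i\rho^k$ for odd $k\geq1$. To each of the two points $\pm z_k$, assign the disc of radius $c\rho^k$ centred there.

**Lemma 4.2.** *These discs have disjoint interiors. Two of them are tangent if their indices differ by $1$. They are also tangent if their indices differ by $2$ and their signs agree.*

*Proof.* After rescaling, the two centres have moduli $1$ and $x=\rho^h$, where $h\ge0$ is the difference of the indices. The sum of the radii is then $c(1+x)$.

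If the centres lie on opposite rays, their distance is $1+x>c(1+x)$.

If they lie on the same ray, then $h\ge2$ and their distance is $1-x$. We have $(1-x)/(1+x)\ge c$, with equality for $h=2$.

If they lie on perpendicular rays, then $h$ is odd and their distance is $\sqrt{1+x^2}$. The function $(1+x^2)/(1+x)^2$ decreases on $[0,1]$, so it suffices to show that it equals $c^2$ at $x=\rho$. With $\zeta=\rho+\rho^{-1}$, this is the identity
$$\frac{\zeta}{\zeta+2}=\frac{\zeta^2-4}{\zeta^2}.$$
It reduces to $\zeta^2-2\zeta-4=0$, which holds for $\zeta=1+\sqrt5$. ∎

*Proof of Theorem 1.2(b).* There is nothing to prove for $n\le5$. For $n=2m\ge6$, consider the tour
$$z_0,\ z_1,\ \dots,\ z_m,\ -z_{m-1},\ \dots,\ -z_1 .$$
Cyclically consecutive indices differ by $1$, so the tour is optimal by Lemmas 4.1 and 4.2.

At the $n-4$ vertices $z_1,\dots,z_{m-1}$ and $-z_2,\dots,-z_{m-2}$, the two neighbouring discs are tangent to each other. Formula (4.1) gives
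$$s^2=\frac1{(1+\rho)(1+\rho^{-1})}=\frac1{3+\sqrt5},\qquad 2\sqrt{1-s^2}=\sqrt{1+\sqrt5}.$$
Hence $W\ge\sqrt{1+\sqrt5}\,(n-4)$.

For $n=2m+1$, add the midpoint of $[z_0,z_1]$ as a further vertex. Adding a point cannot decrease the optimal length, so the tour remains optimal. Its sharpness is unchanged, and is at least $\sqrt{1+\sqrt5}\,(n-5)$. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2(b).

**Remark.** The repeated angle in this tour satisfies $\cos\alpha=(\sqrt5-1)/2$, so $\alpha\approx51.83^\circ$.
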